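# A short proof of the spectral flow formula for tight-binding operators with soft walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez Araya, Gontier and Van Den Bosch proved that moving a soft wall by one cell through a periodic chain produces, in each bulk gap, a spectral flow equal to minus the number of Bloch bands below the gap. We prove this by constructing one trial subspace and counting dimensions. The edge operator is never deformed, cut or approximated, and no index theorem is used. The proof needs only continuity of the wall and of the Bloch symbol.

## 1. The theorem

Let $\mathcal H=\ell^2(\mathbb Z,\mathbb C^N)$, and let $(\tau\psi)_n=\psi_{n-1}$ be the shift.

**The bulk.** Let $k\mapsto H_k$ be a continuous $2\pi$-periodic family of Hermitian $N\times N$ matrices. Let $H$ be the operator on $\mathcal H$ that multiplies $\hat\psi(k)=\sum_n\psi_ne^{-ikn}$ by $H_k$. This includes every convolution $H\psi=h*\psi$ with $h(-n)=h(n)^*$ and $\sum_n\|h(n)\|<\infty$.

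We have $\sigma(H)=\bigcup_k\sigma(H_k)$. A *gap* is a component, bounded or not, of $\mathbb R\setminus\sigma(H)$. For $E$ in a gap, the number $\mathcal N(E)$ of eigenvalues of $H_k$ below $E$ does not depend on $k$. It is the number of Bloch bands below $E$.

**The wall.** Let $w$ be a continuous function from $\mathbb R$ to the Hermitian $N\times N$ matrices such that
$$
\lim_{x\to-\infty}\min\sigma(w(x))=+\infty,\qquad \lim_{x\to+\infty}w(x)=0. \tag{1}
$$
Put $(W_t\psi)_n=w(n-t)\psi_n$. The edge operator
$$
A_t=H+W_t
$$
is self-adjoint on $D(A_t)=\{\psi\in\mathcal H: W_t\psi\in\mathcal H\}$.

**Spectral flow.** We use Phillips's definition [9], with the sign convention of [1, Appendix A]: downward crossings count positively. Suppose that every $A_t$ has only discrete spectrum in the gap containing $E$. Choose $0=t_0<\dots<t_p=1$ and levels $E_i\ge E$ in that gap such that $E_i\notin\sigma(A_t)$ for $t\in[t_{i-1},t_i]$. Then
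$$
\operatorname{Sf}(A_t,E,[0,1])=\sum_{i=1}^p\Big(\operatorname{rank}\mathbf 1_{[E,E_i)}(A_{t_{i-1}})-\operatorname{rank}\mathbf 1_{[E,E_i)}(A_{t_i})\Big). \tag{2}
$$

**Theorem.** *Let $E\in\mathbb R\setminus\sigma(H)$. Then $E\notin\sigma_{\rm ess}(A_t)$ for every $t\in\mathbb R$, and*
$$
\operatorname{Sf}(A_t,E,[0,1])=-\mathcal N(E).
$$

## 2. Earlier work and what is new

For summable $h$ and Lipschitz $w$, this is the main theorem of Gómez Araya, Gontier and Van Den Bosch [1, Theorem 1.1]. Theirs is the only proof I know of. After locating the essential spectrum by a separate argument, it proceeds as follows.

1. Truncate $h$ and pass to supercells, to reduce to Jacobi operators.
2. Replace the wall by a steep one and cut the chain in two.
3. Compare the right half with a dislocated chain.
4. Count eigenvalues on finite dislocated rings, following Hempel and Kohlmann [6].
5. Pass to the infinite chain by localized resolvent estimates.

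The first three steps rely on stability theorems for the spectral flow.

Related formulas for continuum operators were obtained by Kellendonk and Zois [8], Hempel and Kohlmann [6], Drouot [3] and Gontier [4]. For aperiodic tight-binding chains restricted to a half-line, Kellendonk and Scaglione [7] use $K$-theory to relate the flow produced by a moving edge to the integrated density of states.

**What is new** here is the proof. We construct a subspace $M$ on which $A_t$ lies below $E$, with $\tau M\subset M$ and $\dim(M/\tau M)=\mathcal N(E)$. The integer
$$
\operatorname{codim}\big(M+\operatorname{Ran}\mathbf 1_{[E,\infty)}(A_t)\big)
$$
then counts the states below $E$ beyond those accounted for by $M$. Its finiteness gives the statement about the essential spectrum, and its behaviour under $\tau$ gives the flow. None of the five steps above is needed, and neither is any stability theorem for the spectral flow.

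The hypotheses are also weaker than in [1]. For example, quadratic and exponential walls are allowed.

**Credit for ideas.** The argument makes literal the "Grand Hilbert Hotel" picture offered as a heuristic in [1, Remark 1.2]. The space $M$ is spanned by finitely supported approximations to Wannier functions, and the construction of a periodic Bloch frame used below is classical. Counting eigenvalues in a gap relative to a negative trial space is the idea behind minimax principles in gaps [5]. The codimension above is an instance of the index of a pair of projections [2], whose relation to spectral flow is well known; see [10]. No result from these papers is used.

## 3. Proof

We use three elementary properties of the family $A_t$.

* $A_{t+1}=\tau A_t\tau^*$. In particular, it suffices to consider $t\in[0,1]$.
* $A_t$ is bounded below uniformly in $t$, because $w$ is bounded below.
* $A_t$ is norm-resolvent continuous. Indeed, take $z=i(\|H\|+1)$. The function $(w(x)-z)^{-1}$ has limits at $\pm\infty$, so it is uniformly continuous. Hence $R_t=(W_t-z)^{-1}$ is norm continuous, and so is $(A_t-z)^{-1}=R_t(1+HR_t)^{-1}$.

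By the last two properties and [11, Theorem VIII.23], for each real $\lambda$ the set $\{t:\lambda\notin\sigma(A_t)\}$ is open, and on this set the projection
$$
Q(t,\lambda)=\mathbf 1_{(-\infty,\lambda)}(A_t)
$$
is norm continuous in $t$. Openness and the compactness of $[0,1]$ also provide the choices in (2), once the spectrum in the gap is known to be discrete.

Fix $a<E<b$ with $[a,b]\cap\sigma(H)=\emptyset$, and put $r=\mathcal N(E)$. We write "$A_t\le a$ on $V$" if $\langle\psi,A_t\psi\rangle\le a\|\psi\|^2$ for all $\psi\in V\cap D(A_t)$, and similarly for lower bounds.

### 3.1 The trial space

**Lemma.** *There is a closed subspace $M\subset\mathcal H$, with $\tau M\subset M$ and $\dim(M/\tau M)=r$, such that for each $t\in[0,1]$:*

*(i) $M\subset D(A_t)$, and $A_t\le a$ on $M$;*

*(ii) $A_t\ge b$ on a subspace of finite codimension in $M^\perp$.*

*Proof.* The projection $P(k)=\mathbf 1_{(-\infty,E)}(H_k)$ is continuous, periodic and of rank $r$. There is a continuous periodic $N\times r$ matrix $v(k)$ whose columns form an orthonormal basis of its range. To construct it, split $[0,2\pi]$ into intervals $[k_j,k_{j+1}]$ on which $\|P(k)-P(k_j)\|<1$. Start from any orthonormal basis $v(0)$, and on each interval apply Gram–Schmidt to $P(k)v(k_j)$. At the end, $v(2\pi)=v(0)e^{iB}$ with $B$ Hermitian. Replace $v(k)$ by $v(k)e^{-ikB/2\pi}$ to make it periodic.

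Fix $C>|b|+\|H\|$. Since $vv^*=P$, the matrix $u=v$ satisfies, for all $k$, the strict inequalities
$$
u(k)^*(H_k-a)u(k)<0,\qquad H_k+C\,u(k)u(k)^*>b .
$$
By compactness of the circle, they survive a uniformly small change of $u$. By Weierstrass's theorem they therefore hold for some trigonometric polynomial $u$. Multiplying it by a power of $e^{-ik}$, we may assume that $u(k)=\sum_{j=0}^d u_je^{-ijk}$.

Define $U:\ell^2(\mathbb Z,\mathbb C^r)\to\mathcal H$ by $(Uc)_n=\sum_{j=0}^d u_jc_{n-j}$. (If $r=0$, then $U=0$ and the argument is unchanged.) By Plancherel's theorem there is $\delta>0$ such that
$$
U^*(H-a)U\le-\delta,\qquad H+C\,UU^*\ge b+\delta. \tag{3}
$$
Choose an integer $L$ such that $\|U\|^2\|w(x)\|\le\delta$ for $x\ge L-1$, and set
$$
M=\{Uc:\ c_n=0\text{ for all }n<L\}.
$$
The first inequality in (3) gives $\delta\|c\|^2\le\|H-a\|\,\|Uc\|^2$. So $U$ is injective and $M$ is closed. Since $U$ commutes with shifts, $\tau M$ is the subspace of $M$ defined by $c_L=0$. It has codimension $r$ in $M$.

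(i) A vector $\psi=Uc\in M$ is supported in $[L,\infty)$, so it lies in $D(A_t)$. By the choice of $L$ and by (3),
$$
\langle\psi,W_t\psi\rangle\le\delta\|c\|^2\le-\langle\psi,(H-a)\psi\rangle .
$$

(ii) Let $\psi\in M^\perp\cap D(A_t)$. Then $(U^*\psi)_n=\sum_{j=0}^d u_j^*\psi_{n+j}$ vanishes for $n\ge L$. For $n<L$ it depends only on $\chi\psi$, where $\chi$ is the indicator function of $(-\infty,L+d)$. Hence $\|U^*\psi\|\le\|U\|\,\|\chi\psi\|$, and the second inequality in (3) gives
$$
\langle\psi,(A_t-b)\psi\rangle\ \ge\ \sum_n\Big\langle\psi_n,\big[\delta-C\|U\|^2\chi(n)+w(n-t)\big]\psi_n\Big\rangle .
$$
By (1), the matrix in brackets is positive for all $n$ outside a finite set $F$. Thus $A_t\ge b$ on $\{\psi\in M^\perp:\psi|_F=0\}$. ∎

### 3.2 The count

For $t\in[0,1]$ and $\lambda\in(a,b)$, define
$$
\kappa(t,\lambda)=\operatorname{codim}\big(M+\ker Q(t,\lambda)\big).
$$

**The sum is direct and $\kappa$ is finite.** Write $Q=Q(t,\lambda)$, and choose $K>0$ with $A_t-\lambda\ge-K$. For $m\in M$, property (i) and the spectral theorem give
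$$
(\lambda-a)\|m\|^2\le\langle m,(\lambda-A_t)m\rangle\le K\|Qm\|^2. \tag{4}
$$
Hence $M\cap\ker Q=\{0\}$ and $QM$ is closed. So $M+\ker Q=QM\oplus\ker Q$ is closed, and
$$
\kappa(t,\lambda)=\dim(\operatorname{Ran}Q\ominus QM)=\dim(\operatorname{Ran}Q\cap M^\perp). \tag{5}
$$
Since $A_t$ is bounded below, $\operatorname{Ran}Q\subset D(A_t)$. Also $A_t\le\lambda<b$ on $\operatorname{Ran}Q$. Therefore $\operatorname{Ran}Q\cap M^\perp$ meets the subspace in (ii) only in $0$, and so it is finite-dimensional.

**Changing $\lambda$.** For $a<\lambda<\mu<b$ we have $\ker Q(t,\lambda)=\ker Q(t,\mu)\oplus\operatorname{Ran}\mathbf 1_{[\lambda,\mu)}(A_t)$. The sum with $M$ is direct, so
$$
\operatorname{rank}\mathbf 1_{[\lambda,\mu)}(A_t)=\kappa(t,\mu)-\kappa(t,\lambda)<\infty. \tag{6}
$$
Thus $A_t$ has no essential spectrum in $(a,b)$. This proves the first assertion of the theorem.

**Changing $t$.** Let $T=Q|_M:M\to\mathcal H$. By (4), $T^*T$ is invertible. By (5), $\kappa(t,\lambda)$ is the rank of the orthogonal projection
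$$
Q-T(T^*T)^{-1}T^*.
$$
On an interval of $t$ where $\lambda\notin\sigma(A_t)$, this projection is norm continuous, because $Q$ is. So $\kappa(\cdot,\lambda)$ is constant on such an interval.

**Shifting by one cell.** The unitary $\tau$ maps $M+\ker Q(0,\lambda)$ onto $\tau M+\ker Q(1,\lambda)$. The latter has codimension $r$ in the direct sum $M+\ker Q(1,\lambda)$. Hence
$$
\kappa(0,\lambda)=\kappa(1,\lambda)+r. \tag{7}
$$

**Conclusion.** Take any partition and levels as in (2). We may assume that $b$ was chosen above all the $E_i$. By (6), the $i$-th term of (2) equals
$$
\big[\kappa(t_{i-1},E_i)-\kappa(t_{i-1},E)\big]-\big[\kappa(t_i,E_i)-\kappa(t_i,E)\big].
$$
Since $\kappa(\cdot,E_i)$ is constant on $[t_{i-1},t_i]$, this is $\kappa(t_i,E)-\kappa(t_{i-1},E)$. The sum telescopes, and (7) gives
$$
\operatorname{Sf}(A_t,E,[0,1])=\kappa(1,E)-\kappa(0,E)=-\mathcal N(E).\qquad\blacksquare
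$$

## 4. Two complements

Neither is needed for the proof above.

### 4.1 Eigenvalues for a fixed wall

The same count gives the other one-dimensional theorem of [1], without following eigenvalue branches.

**Corollary** ([1, Theorem 1.3]). *Suppose that $w$ is $\nu$-Lipschitz, with $\nu>0$, and that $(\lambda,\lambda+\nu]$ lies in the gap containing $E$. Then every $A_t$ has at least $\mathcal N(E)$ eigenvalues in $(\lambda,\lambda+\nu]$, counted with multiplicity.*

*Proof.* After translating $w$, it suffices to treat $A_1$. Put $\mu=\lambda+\nu$. Assume first that $[\lambda,\mu]$ lies in the gap, and choose $(a,b)$ to contain it. The operators $A_0$ and $A_1$ have the same domain, and $A_1-\mu\le A_0-\lambda$.

The spectrum of $A_0$ is discrete near $\lambda$, so $A_0-\lambda$ is negative definite and invertible on $Y=\operatorname{Ran}Q(0,\lambda)$. By (5), the space
$$
G=\{g\in Y:(A_0-\lambda)g\perp M\}
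$$
has dimension $\kappa(0,\lambda)$. For $m\in M$ and $0\ne g\in G$,
$$
\langle m+g,(A_1-\mu)(m+g)\rangle\le\langle m,(A_0-\lambda)m\rangle+\langle g,(A_0-\lambda)g\rangle<0,
$$
so $m+g\notin\ker Q(1,\mu)$. Thus $G$ meets $M+\ker Q(1,\mu)$ only in $0$, and
$$
\kappa(1,\mu)\ge\kappa(0,\lambda)=\kappa(1,\lambda)+r.
$$
By (6), $A_1$ has at least $r$ eigenvalues in $[\lambda,\mu)$.

To obtain the stated interval, apply this result with $\lambda+\varepsilon$ in place of $\lambda$. Take $\varepsilon>0$ so small that $(\mu,\mu+\varepsilon]$ lies in the gap and contains no eigenvalue of $A_1$. ∎

### 4.2 The hypothesis on the wall

In [1], the condition at $-\infty$ is displayed as $\langle\xi,w(x)\xi\rangle\to+\infty$ for every $\xi\ne0$. The authors immediately explain it as divergence of the lowest eigenvalue, and they use it in that form. This is our condition (1).

That reading is necessary, because divergence for each fixed $\xi$ alone does not imply the theorem. Take $N=2$, $H=0$, and
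$$
w(x)=\begin{pmatrix}s^4&s^3\\ s^3&s^2\end{pmatrix},\qquad s=\log\big(1+\max(-x,0)\big).
$$
This function is Lipschitz and vanishes for $x\ge0$. For each $\xi\neq0$ we have $\langle\xi,w(x)\xi\rangle=|s^2\xi_1+s\xi_2|^2\to\infty$ as $x\to-\infty$. However, its eigenvalues are $0$ and the scalar wall $s^2+s^4$. The flow through $E=1$ is therefore $-1$, whereas $\mathcal N(1)=2$.

## References

[1] C. Gómez Araya, D. Gontier, H. Van Den Bosch, *Edge states for tight-binding operators with soft walls*, Commun. Math. Phys. 406 (2025), article 160. arXiv:2403.02462.

[2] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994), 220–237.

[3] A. Drouot, *The bulk-edge correspondence for continuous dislocated systems*, arXiv:1810.10603.

[4] D. Gontier, *Edge states in ordinary differential equations for dislocations*, arXiv:1908.01377.

[5] M. Griesemer, H. Siedentop, *A minimax principle for the eigenvalues in spectral gaps*, J. London Math. Soc. 60 (1999), 490–500.

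[6] R. Hempel, M. Kohlmann, *A variational approach to dislocation problems for periodic Schrödinger operators*, J. Math. Anal. Appl. 381 (2011), 166–178.

[7] J. Kellendonk, L. Scaglione, *Augmentation and bulk edge correspondence for one dimensional aperiodic tight binding operators*, arXiv:2512.01555.

[8] J. Kellendonk, I. P. Zois, *Rotation numbers, boundary forces and gap labelling*, arXiv:math-ph/0506016.

[9] J. Phillips, *Self-adjoint Fredholm operators and spectral flow*, Canad. Math. Bull. 39 (1996), 460–467.

[10] A. Pushnitski, *Operator theoretic methods for the eigenvalue counting function in spectral gaps*, arXiv:0809.4365.

[11] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1972.
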